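\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\den}{den}

\title{Monochromatic prime solutions to $x+y=f(z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\begin{abstract}
Green and Lindqvist showed that no 2-colouring of $\mathbb{N}$ avoids the equation $x+y=z^2$, and Pach located a monochromatic solution in $[N,10^4N^4]$ for all large $N$. We determine all quadratic polynomials $f$ for which every 2-colouring of the \emph{primes} has arbitrarily large monochromatic solutions to $x+y=f(z)$. The only obstructions are colourings modulo 3, 4 and 5, and an odd prime dividing $f$. We also show that every 2-colouring of the shifted primes $p-1$ in $[N,CN^4]$ contains a monochromatic solution to $x+y=z^2$, where the exponent 4 is best possible.
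\end{abstract}

\maketitle

\section{Introduction}

The study of monochromatic solutions to $x+y=z^2$ began with Csikv\'ari, Gyarmati and S\'ark\"ozy \cite{cgs}, who avoided all nontrivial solutions using 16 colours. Green and Lindqvist \cite{gl} found that three colours are enough for this, while two are not. Pach \cite{p} gave an elementary proof of the latter fact, which produces a solution in $[N,10^4N^4]$. Liu, Pach and S\'andor \cite{lps} then settled the two-colour problem for all equations $x+y=f(z)$ over $\mathbb{N}$: the only obstruction is that $f$ may be always odd. Sharp bounds were obtained by Kim, Liu and Pach \cite{klp}.

Here we settle the problem over the primes for every quadratic polynomial
$$f(z)=az^2+bz+b_0\in\Z[z],\qquad a>0.$$
Call $f$ \emph{2-Ramsey in the primes} if, for every $N$, every 2-colouring of the primes larger than $N$ has a monochromatic solution to $x+y=f(z)$. (Small primes are discarded in order to exclude questions such as whether $z$ and $f(z)-3$ are both prime infinitely often.)

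\begin{theorem}\label{main}
The polynomial $f$ is 2-Ramsey in the primes if and only if
\begin{enumerate}
\item[(i)] no odd prime divides all the coefficients of $f$, and
\item[(ii)] for $q=3,4,5$, every 2-colouring of the reduced residues modulo $q$ has a monochromatic solution to $x+y\equiv f(z)\pmod q$.
\end{enumerate}
\end{theorem}

For example, $z^2+b_0$ is 2-Ramsey in the primes exactly when $b_0\equiv1\pmod 4$, $b_0\not\equiv2\pmod3$ and $b_0\not\equiv3\pmod5$.

\begin{theorem}\label{interval}
Suppose that for every $q$ the congruence $f(u)\equiv 2u\pmod q$ has a solution coprime to $q$. Then there is a constant $C=C(f)$ such that, for all $N\ge1$, every 2-colouring of the primes in $[N,CN^4]$ has a monochromatic solution to $x+y=f(z)$.
\end{theorem}

The hypothesis holds if $f(1)=2$ or $f(-1)=-2$. The polynomials $(z-1)^2+2$ and $(z+1)^2-2$ show that the theorems of Green and Lindqvist and of Pach on $x+y=z^2$ remain true when only the shifted primes $p-1$, or only the shifted primes $p+1$, are coloured. Our constant $C$ is ineffective.

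Let $X_0=N$ be large and $X_{i+1}=f(X_i)/2$, and put $I_i=[X_i,X_{i+1})$. In a solution with $x\le y$ and $z\in I_i$ we have $y\in I_{i+1}\cup I_{i+2}$. Hence three colours always suffice to avoid the equation. Now colour the $I_i$ alternately with two colours. There is no monochromatic solution below $X_2\sim a^3N^4/8$, so the exponent in Theorem~\ref{interval} is optimal. Moreover, every monochromatic solution has $y\in I_{i+2}$ and $x<X_{i+1}\ll z$. So any proof of our theorems has to find primes $f(z)-x$ with $x$ and $z$ prime and $x\ll z$. This is the purpose of the next result, and it is the reason why we treat only degree two. Let $\lambda(n)=\log n$ if $n$ is prime and $\lambda(n)=0$ otherwise, and let $\lambda_q(n)=\frac{q}{\varphi(q)}1_{(n,q)=1}$.

\begin{theorem}\label{small}
Let $C,D\ge2$, let $q$ be a multiple of $D!$, and let $N\ge N_0(f,C,q)$. If the real functions $A,B$ are supported on $[N/C,CN]$ and $|A|,|B|\le\lambda$, then
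$$\sum_{x,z}A(z)B(x)\,(\lambda-\lambda_q)(f(z)-x)\ll_{f,C}N^2D^{-1/3}.$$
\end{theorem}

Theorem~\ref{small} is proved in Section 2, and Theorems~\ref{main} and \ref{interval} in Section 3. There we show that a colouring without monochromatic solutions must, in a suitable residue class, look like the alternating colouring above. A contradiction is then obtained at a point where the colour changes. As in \cite{p}, this last step uses two solutions with a common summand.

We write $[n]=\{1,\dots,n\}$, $e(\theta)=e^{2\pi i\theta}$, and $\E$ for an average. The set of reduced residues modulo $q$ is $U_q$. The denominator of a rational $\xi$ is $\den\xi$, and $\cF_D=\{\xi\in\mathbb{Q}/\Z:\den\xi\le D\}$.

We close with some related work. Khalfalah and Szemer\'edi \cite{ksz} found, in any finite colouring of $\mathbb{N}$, solutions in which $x$ and $y$ share a colour. Li and Pan \cite{lp} did the same in the primes, under local conditions. In both results the colour of $z$ is not controlled. Baier and Zhao \cite{bz} counted the primes $n^2+h\le X$ for almost all $h\le X^{1/2+\eps}$. Very recently, Grimmelt, Merikoski, Pandey and Pascadi \cite{gmpp} passed this threshold, with an asymptotic formula for almost all $h\le X^{1/2-o(1)}$ and a lower bound for almost all $h\le X^{2/5}$. Theorem~\ref{small} lies at the same threshold, but both of its variables are prime and carry arbitrary weights. Its proof does not use \cite{gmpp}. The sieve decomposition is of the kind used in \cite{dfi,har}, and we bound the exceptional terms by an upper bound sieve, as Green and Sawhney \cite{gs} did for the primes $p^2+nq^2$.

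\section{Proof of Theorem \ref{small}}

Let $J=[N/C,CN]$, $L=\log N$, $W=\exp\sqrt L$ and $R=L^E$, where $E$ is a large constant. Implied constants may depend on $f,C,E$, but exponents written $O(1)$ are absolute. Put
$$\hat g(\theta)=\sum_ng(n)e(-\theta n),\qquad \tilde A(\theta)=\sum_zA(z)e(\theta f(z)).$$
Let $\rho(m,x)$ be the number of solutions of $f(z)\equiv x\pmod m$, and let $s(m)^2$ be the largest square dividing $m$. Completing the square and differencing, respectively, give
\begin{equation}\label{rho}
\rho(m,x)\ll\tau(m)s(m),\qquad \sum_{x\bmod m}\rho(m,x)^2\le\sum_{h\bmod m}(2ah,m)\ll m\tau(m).
\end{equation}

\subsection{The large sieve}
Parts (a) and (b) below are estimates of the type introduced by Ramar\'e and Ruzsa \cite{rr}.

\begin{lemma}\label{ls}
Let $2\le D\le N^{1/10}$.
\begin{enumerate}
\item[(a)] If $|g|\le\lambda$ and $g$ is supported on a subinterval of $[N/C,CN^2]$ of length $X\ge\sqrt N$, then $\sum_{\xi\in\cF_D}|\hat g(\xi)|^2\ll X^2\log D$.
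\item[(b)] If $n\asymp N^2$ and $|g(y)|\le\lambda(y)\lambda(n-y)1_J(n-y)$, then $\sum_{\xi\in\cF_D}|\hat g(\xi)|^2\ll (Nn/\varphi(n))^2\log^2D$.
\item[(c)] If $|A|\le\lambda1_J$, then $\sum_{\xi\in\cF_D}|\tilde A(\xi)|^2\ll N^2D^{1+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b) we may assume that $n$ is even, and we put $X=|J|$. The support of $g$ avoids $\omega(p)$ classes modulo each prime $p\le N^{1/10}$, where $\omega(p)=1$ in (a) and $\omega(p)=1+1_{p\nmid n}$ in (b). Let $V(t)=\prod_{p\le t}(1-\omega(p)/p)$, and for squarefree $r$ let $h(r)=\prod_{p\mid r}\omega(p)/(p-\omega(p))$. We have the standard bounds $\sum_{r\le N^{1/10}}h(r)\gg1/V(N^{1/10})$ and $|\operatorname{supp}g|\ll XV(N^{1/10})$. Montgomery's inequality \cite[Section 7.4]{ik} states that
$$h(r)|\hat g(\xi)|^2\le\sum_{j\in U_r}|\hat g(\xi+j/r)|^2.$$
Sum this over $\xi\in\cF_D$ and over the squarefree $r\le N^{1/10}$ with no prime factor up to $D$. For these $r$ we have $\sum h(r)\gg V(D)/V(N^{1/10})$, and the points $\xi+j/r$ are distinct and $N^{-2/5}$-separated. By the large sieve,
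$$\sum_{\xi\in\cF_D}|\hat g(\xi)|^2\ll X^2\|g\|_\infty^2V(N^{1/10})^2/V(D),$$
which gives (a) and (b). For (c), the Brun--Titchmarsh inequality and \eqref{rho} give $\sum_{j\bmod d}|\tilde A(j/d)|^2\ll d(N/\varphi(d))^2d\tau(d)$ for each $d\le D$.
\end{proof}

\subsection{Bilinear sums}
Suppose that $\sqrt NW\le M\le N/W$, and let $K=N/M$. For $\cM\subseteq[M,2M)$ consider the set of triples
$$\cV=\{v=(m,z,n):\ m\in\cM,\ z\in J,\ x:=f(z)-mn\in J\}.$$
On $\cV$ we have
\begin{equation}\label{cone}
n\asymp NK,\qquad z=\sqrt{mn/a}+O(1),
\end{equation}
so each $n$ lies in $O(M)$ triples. For functions $g$ on $\Z$ and $G$ on $\cV$ we use the norms $\|g\|^2=(NK)^{-1}\sum_n|g(n)|^2$ and $\|G\|^2=N^{-2}\sum_v|G(v)|^2$. The next lemma is the heart of the proof. It says that only a space of small dimension is shared by the functions of $n$ and the functions of $(m,x)$.

\begin{lemma}\label{rank}
Let $1/R\le\eta\le1$. There are $O(\eta^{-36}L^8)$ orthonormal functions $\phi_i$ on $\Z$ such that
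$$N^{-2}\sum_{v\in\cV}g(n)G(v)\ll\eta\|g\|\|G\|$$
whenever $g$ is orthogonal to all the $\phi_i$ and $G$ depends only on $(m,x)$.
\end{lemma}

\begin{proof}
The group $\Z$ acts on triples by
$$v^{(k)}=(m,\ z+mk,\ n+kf'(z)+amk^2),$$
preserving $m$ and $x$. An orbit that meets $\cV$ does so in $\asymp K$ points. Let $\cA(n,n')$ be $N^{-1}$ times the number of pairs $v,v^{(k)}\in\cV$ with third coordinates $n,n'$. The matrix $\cA$ is symmetric with row sums $O(1)$. Since $G$ is constant on orbits, Cauchy--Schwarz over the orbits gives
\begin{equation}\label{orbit}
\Big|N^{-2}\sum_vg(n)G(v)\Big|^2\ll\|G\|^2\langle\cA g,g\rangle.
\end{equation}

\emph{Step 1: we bound $\|\cA g\|$ for arbitrary $g$.} Cut $[M,2M)$ into blocks of length $H=\lfloor\sqrt N/K\rfloor\gg W$. In the sum defining $\cA g(n)$ apply Cauchy--Schwarz to $k$ and to the block of $m$. This gives
\begin{equation}\label{cs}
\sum_n|\cA g(n)|^2\ll\frac1{NH}\Big|\sum g(n_1)\overline{g(n_2)}\Big|.
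\end{equation}
The last sum is over $k$ and over $v_i=(m_i,z_i,n)\in\cV$, $i=1,2$, with the same $n$, with $m_1,m_2$ in the same block, and with $v_i^{(k)}=(m_i,z_i',n_i)\in\cV$. Put
$$h=m_2-m_1,\qquad \ell=2(z_2-z_1)+hk.$$
Direct calculation shows that
\begin{equation}\label{linear}
n_2=n_1+ak\ell,\qquad z_2'=z_1'+(\ell+hk)/2.
\end{equation}
If $h=0$, then each $v_i$ determines the other up to $O(1)$ choices, and these terms contribute $O(H^{-1}\sum|g|^2)$ to the right side of \eqref{cs}. Let $h\ne0$.

We have $f(z_2)-f(z_1)=hn+O(N)$, so $z_2-z_1\ll HK\le\sqrt N$. Hence $f(z_2)-f(z_1)=2az_1(z_2-z_1)+O(N)$. As $hn=ahz_1^2/m_1+O(HK)$, we get $2(z_2-z_1)=hz_1/m_1+O(1)$. Therefore
\begin{equation}\label{ell}
\ell=hz_1'/m_1+O(1)=h\sqrt{n_1/(am_1)}+O(1).
\end{equation}
In particular $0<|\ell|\ll\sqrt N$. Given $n_1$ and $\ell$, this forces $|h|\asymp|\ell|/K$, and for each $h$ it confines $m_1$ to an interval of length $O(M/(|h|K))$. Here $M/(|h|K)\ge1$. So $(n_1,\ell)$ determines $(m_1,z_1',h)$ up to $O(M/K)$ choices.

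Now fix $(m_1,z_1',n_1,h,\ell)$. Then $k$ determines all the remaining variables. By \eqref{linear}, the conditions on $k$ are $hk\equiv\ell\pmod2$ and $O(1)$ inequalities of degree at most two. Thus $k$ runs over $O(1)$ progressions of difference 2 inside $|k|\ll K$. Let $g^*_\ell(n)$ be the maximum of $|\sum_kg(n+ak\ell)|$ over all such progressions. We conclude that
$$\|\cA g\|^2\ll H^{-1}\|g\|^2+K^{-1}\|g\|\,\E_{0<|\ell|\ll\sqrt N}\|g_\ell^*\|.$$

Let $K_1=\lceil K/\sqrt W\rceil$. Replace $k$ by $k+2r$ and average over $r\in[K_1]$. This changes $O(K_1)$ terms of the sum, and we estimate these by Cauchy--Schwarz. Thus
$$K^{-1}\|g^*_\ell\|\ll\|\E_{r\in[K_1]}g(\cdot+2a\ell r)\|+W^{-1/4}\|g\|.$$
For $t\ne0$ let $\pi(t)$ be the probability that $2a\ell(r-r')=t$, where $\ell$ is as above and $r,r'\in[K_1]$, and let $\pi(0)=0$. The mean square over $\ell$ of the first norm on the right is $K_1^{-1}\|g\|^2+\langle\pi*g,g\rangle$. Hence
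\begin{equation}\label{step1}
\|\cA g\|^2\ll W^{-1/4}\|g\|^2+\|g\|^{3/2}\|\pi*g\|^{1/2}.
\end{equation}

\emph{Step 2: we approximate $\cA$ by an operator of small rank.} Let $\Pi$ denote convolution with $\pi$, and let $P$ be the orthogonal projection onto the functions whose Fourier transform is supported on $\{|\hat\pi|\ge\eta^8\}$. By \eqref{step1}, $\cA(1-P)$ has operator norm $O(\eta^2)$, and hence so does $\cA-P\cA P$. Let $\cA'$ be the part of $\cA$ with $k\ne0$. The part with $k=0$ has norm $O(1/K)$, so
\begin{equation}\label{approx}
\|\cA-P\cA'P\|_{\rm op}\ll\eta^2.
\end{equation}

Put $T=K_1\sqrt N$, so that $K^2\le T\le NK$. The function $\pi$ is supported on $|t|\ll T$ and satisfies $\pi(t)\ll\tau(|t|)/T$, whence $\sum\pi(t)^2\ll L^3/T$. By \eqref{cone}, the third coordinate of $v^{(k)}$ is $n'=(\sqrt n+k\sqrt{am})^2+O(K)$. So for fixed $n$ and $k\ne0$ there are $O(T/(|k|K))$ values of $m$ for which $n'\asymp NK$ lies in a given interval of length $T$. Consequently the entries of $\cA'$ in any $T\times T$ square have sum $O(T^2L/(NK))$.

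The matrix $\Pi\cA'\Pi$ is the convolution of $\cA'$ with $\pi\otimes\pi$. Each square contributes to it a function of $\ell^2$-norm $O(TL^4/(NK))$. There are $O((NK/T)^2)$ squares, and the supports of their contributions have bounded overlap. Hence the Hilbert--Schmidt norms satisfy
$$\|P\cA'P\|_{\rm HS}\le\eta^{-16}\|\Pi\cA'\Pi\|_{\rm HS}\ll\eta^{-16}L^4.$$
Thus $P\cA'P$ has $O(\eta^{-36}L^8)$ eigenvalues of modulus greater than $\eta^2$. Take the $\phi_i$ to be the corresponding eigenfunctions, and apply \eqref{orbit} and \eqref{approx}.
\end{proof}

Let $\fM\subseteq\mathbb{R}/\Z$ be the set of points within $R/N$ of $\cF_R$.

\begin{lemma}\label{bilinear}
Let $A,B$ be real functions supported on $J$ with
$$|A|\le1,\qquad|B|\le R^2,\qquad\sum_xB(x)^2\le N,\qquad\int_\fM|\hat B|^2\le N/R.$$
Put $F(y)=\sum_zA(z)B(f(z)-y)$, and let $|\alpha_m|,|\beta_n|\le1$. Then, with an absolute $\delta>0$,
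$$\Sigma:=\sum_{M\le m<2M}\sum_n\alpha_m\beta_nF(mn)\ll N^2L^{O(1)}R^{-\delta},$$
provided that either {\rm(I)} $\beta\equiv1$ and $1\le M\le N/W$, or {\rm(II)} $\sqrt NW\le M\le N/W$.
\end{lemma}

\begin{proof}
Let $K=N/M$, let $\Delta$ be a small power of $R$, and let $\cM$ be the set of $m\in[M,2M)$ with $\tau(m)s(m)\le\Delta$. Since $\sum_{m<2M}\tau(m)s(m)\ll ML^4$, there are $O(ML^4/\Delta)$ other $m$. By \eqref{rho} each of them contributes $O(KN\tau(m)^{1/2})$, for a total of $O(N^2L^3\Delta^{-1/2})$. So we may restrict $\Sigma$ to $m\in\cM$. Each pair $(m,x)$ then admits $O(\Delta K)$ values $z\in J$ with $f(z)\equiv x\pmod m$. Write $X\lesssim Y$ for $X\ll(L\Delta)^{O(1)}Y$. It suffices to show that $\Sigma\lesssim N^2R^{-1/296}$.

Every $\theta\notin\fM$ lies within $d^{-2}$ of a fraction with denominator $d\in(R,N/R]$. So by Vinogradov's estimate \cite[Lemma 2.2]{vau},
\begin{equation}\label{vino}
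\E_{\ell\in[X]}\big|\E_{r\in[Y]}e(\ell r\theta)\big|\ll L/R\qquad(XY\asymp N,\ Y\ge R,\ \theta\notin\fM).
\end{equation}

In case (I) the inner sum is $\sum_zA(z)\sum_{x\equiv f(z)\,(m)}B(x)$. It does not change if $B(x)$ is replaced by $\E_{r\in[Y]}B(x+mr)$, where $Y=\lceil K\rceil$. By Parseval's identity, \eqref{vino} and the hypothesis on $\fM$,
$$\sum_{m<2M}\sum_x|\E_{r\in[Y]}B(x+mr)|^2\ll MNL/R.$$
Cauchy--Schwarz now gives $\Sigma\lesssim N^2R^{-1/2}$.

In case (II) define
$$\sigma(m,z)=\sum_n\beta_nB(f(z)-mn),\qquad B_1(x)=\frac1{NK}\sum_{\substack{v\in\cV\\f(z)-mn=x}}\beta_n\overline{\sigma(m,z)}.$$
The function $B_1$ is essentially bounded, since
$$B_1(x)\lesssim\frac1N\sum_{m,j}|B(x-mj)|\ll\frac{MR^2}N+\frac1N\sum_{t\ne0}\tau(|t|)|B(x-t)|\lesssim1.$$
We have $|\Sigma|^2\ll MN\sum_{m,z}|\sigma(m,z)|^2=N^3\sum_xB(x)B_1(x)$, so $|\Sigma|^4\ll N^7\sum_x|B_1(x)|^2$. Expanding one factor $B_1$, we get
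\begin{equation}\label{fourth}
\frac{|\Sigma|^4}{N^8}\ll\Big|\frac1K\sum_{|j|\ll K}N^{-2}\sum_{v\in\cV}g_j(n)G_j(v)\Big|,
\end{equation}
where $g_j(n)=\beta_n\overline{\beta_{n+j}}$, restricted to $n\asymp NK$, and $G_j(v)=\overline{B_1(x)}B(x-mj)$. Note that $\|g_j\|\ll1$ and $\|G_j\|\lesssim1$.

Take the $\phi_i$ from Lemma~\ref{rank} and write $g_j=\sum_ic_{ij}\phi_i+g_j'$, with $c_{ij}\ll1$ and $g_j'$ orthogonal to the $\phi_i$. The $g_j'$ contribute $\lesssim\eta$ to \eqref{fourth}. Each $i$ contributes $O(\|K^{-1}\sum_jc_{ij}G_j\|)$. By Parseval's identity, the square of this norm is
$$\lesssim\frac1N\int_0^1|\hat B(\theta)|^2\,\E_{m\le2M}\Big|\frac1K\sum_jc_{ij}e(-mj\theta)\Big|^2d\theta\lesssim\frac1R.$$
For the last step, outside $\fM$ we expand the square and use \eqref{vino} with $\ell=|j-j'|$ and $r=m$. Thus \eqref{fourth} is $\lesssim\eta+\eta^{-36}R^{-1/2}$, and we take $\eta=R^{-1/74}$.
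\end{proof}

\subsection{The sieve}
We now prove Theorem~\ref{small}. Split $J$ into $\lfloor R^3\rfloor$ intervals $I$ of nearly equal length. For $x\in I$ put
$$B^\sharp(x)=\sum_{\xi\in\cF_R}b_I(\xi)e(\xi x),\qquad b_I(\xi)=\E_{t\in I}B(t)e(-\xi t),$$
and let $B^\flat=B-B^\sharp$. By Lemma~\ref{ls}(a), $\sum_\xi|b_I(\xi)|^2\ll\log R$. Hence $|B^\flat|\le R^2$ and $\sum|B^\flat|^2\ll NL$. Also $\sum_{x\in I}B^\flat(x)e(-\xi x)\ll R^{O(1)}$ for $\xi\in\cF_R$. If $|\theta|\le R/N$, then $e(\theta x)$ varies by $O(R^{-2})$ on each $I$. It follows that $\widehat{B^\flat}\ll N\sqrt LR^{-2}$ on $\fM$, a set of measure $O(R^3/N)$. So $B^\flat/L$ satisfies the hypotheses of Lemma~\ref{bilinear}.

For $B^\sharp$ we use the following consequence of Huxley's zero density estimate (see \cite{kou}). For fixed $E'$, for $h\asymp X^{1/4}$, $d\le(\log X)^{E'}$ and $r\in U_d$,
$$\int_X^{2X}\Big|\sum_{\substack{t<y\le t+h\\y\equiv r\,(d)}}\lambda(y)-\frac h{\varphi(d)}\Big|dt\ll\frac{hX}{(\log X)^{E'}}.$$
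Take $h=\sqrt N$. A sum over the interval $f(z)-I$ equals $1/h$ times the integral of the corresponding sums of length $h$, up to an error $O(hL)$. These intervals have bounded overlap as $z$ varies. So with $\kappa(\xi)=\mu(\den\xi)/\varphi(\den\xi)$ we obtain, for $\xi\in\cF_R$,
$$\sum_{z\in J}\Big|\sum_{x\in I}e(\xi x)\lambda(f(z)-x)-\kappa(\xi)e(\xi f(z))|I|\Big|\ll N^2R^{-10}.$$
Therefore
\begin{equation}\label{sharp}
\sum_{x,z}A(z)B^\sharp(x)\lambda(f(z)-x)=\sum_{\xi\in\cF_R}\kappa(\xi)\tilde A(\xi)\hat B(\xi)+O(N^2/L).
\end{equation}
Since $\lambda_q(n)=\sum_{\den\xi\mid q}\kappa(\xi)e(\xi n)$, the terms with $\den\xi\mid q$ give exactly the sum with $\lambda_q$ in the theorem. All other terms have $\den\xi>D$. By Lemma~\ref{ls}(a),(c) those with $D'<\den\xi\le2D'$ contribute $O(N^2D'^{-1/2+o(1)})$, for a total of $O(N^2D^{-1/3})$.

It remains to show that $B^\flat$ contributes $o(N^2)$. As $\log(f(z)-x)=\log f(z)+O(1/N)$, we have to sum $F(y)=\sum_zA(z)(\log f(z))B^\flat(f(z)-y)$ over primes $y$. Let $p^-(y)$ be the least prime factor of $y$, and put $Z=\sqrt N/W^2$. For $y\asymp N^2$,
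\begin{equation}\label{buch}
1_{y\text{ prime}}=\sum_{d\mid y}{}'\,\mu(d)-\sum_{\substack{pn=y\\Z\le p\ll N}}1_{p^-(n)\ge p},
\end{equation}
where the dash restricts $d$ to products of primes less than $Z$.

The terms with $d\le\sqrt NW$ are of type (I). For larger $d$, multiply its prime factors in decreasing order until the product $m$ first exceeds $\sqrt NW$. Then $m\le N/W$. Summing over $d/m$ turns these terms into $\sum_{mn=y}\alpha_m1_{p^-(n)\ge p^-(m)}$, with $|\alpha_m|\le1$ supported on $[\sqrt NW,N/W]$. The terms with $\sqrt NW\le p\le N/W$ in \eqref{buch} have the same form. The inequality $p^-(n)\ge p^-(m)$ is separated by Fourier inversion at the cost of a factor $O(L)$, which leaves sums of type (II). If $E$ is large enough, then by Lemma~\ref{bilinear} all these terms contribute $O(N^2/L)$.

The primes $p$ that remain satisfy $Z\le p<\sqrt NW$ or $N/W<p\ll N$, so their reciprocals have sum $O(L^{-1/2})$. It is enough to show that each of them contributes $O(N^2(\log R)^3/p)$.

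Fix $p$ and $I$. For $d\le N^{1/10}$, the number of $(z,x)\in J\times I$ in given classes modulo $d$ with $p\mid f(z)-x$ is
$$\frac{|J||I|}{pd^2}+O(NL^2p^{-1/2}).$$
Indeed, detect the congruence by additive characters modulo $p$. For a nontrivial character the sum over $z$ is an incomplete Gauss sum, of size $O(NLp^{-1/2})$, and the moduli of the sums over $x$ add up to $O(pL)$.

Now use $|B^\flat|\le\lambda+1+|B^\sharp|^2$. We apply the upper bound sieve \cite[Lemma 6.3]{ik} of level $N^{1/100}$ with the primes in $(R,N^{1/1000}]$. For the weight $\lambda(x)\ll L$ we sift $xz(f(z)-x)$, a problem of dimension 3. For the weight $1+|B^\sharp(x)|^2$ we sift $z(f(z)-x)$, a problem of dimension 2. The latter weight is a sum of $R^{O(1)}$ characters, whose periods are at most $R^2$ and coprime to the sifting primes, and its constant term is $O(\log R)$. In both cases the count above shows that the remainder terms add up to $O(N^{8/5}/p)$. Since $A(z)\log f(z)\ll L^2$, the contribution of $p$ and $I$ is $O(N|I|(\log R)^3/p)$. This proves Theorem~\ref{small}. \qed

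\section{Proof of Theorems \ref{main} and \ref{interval}}

The conditions of Theorem~\ref{main} are necessary. If (ii) fails, colour the primes by their residues modulo $q$. If an odd prime $p$ divides $f$, then $x\equiv-y\pmod p$ in every solution, so give opposite residues opposite colours.

From now on we assume (i) and (ii), which follow from the hypothesis of Theorem~\ref{interval}. The colours are $1$ (red) and $-1$ (blue). Let $w$ be a large absolute constant and $\eps=w^{-1/2}$. The constants in $O(\eps)$ and $O(\sqrt\eps)$ will be absolute.

\subsection{Residue classes}
A \emph{fixed point} modulo $q$ is a $u\in U_q$ with $f(u)\equiv2u$. Giving the two elements of $U_3$ or $U_4$ different colours, we see from (ii) that there are fixed points modulo 3 and 4. By (i), there is also one modulo every odd prime dividing $(a,b)$.

Let $S$ be the set of primes $5\le p\le w$ with no fixed point. Modulo these primes $f$ is nonconstant. In Theorem~\ref{interval} the set $S$ is empty. Let $P_0$ be the product of the primes $p\notin S$ with $p\le w$ or $p\mid(a,b)$. Choose a fixed point $u'$ modulo $2P_0$ and put
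$$u_0=f(u')/2,\qquad Q_0=\gcd_{T\in\Z}\big(f(u'+P_0T)-f(u')\big),\qquad Q=Q_0\prod_{p\in S}p^2.$$
Then $Q_0$ has the same prime factors as $P_0$. Also $u_0\equiv u'\pmod{P_0}$, so $u_0$ is a fixed point modulo $Q_0$.

Let $\Omega=\{r\in U_Q:r\equiv u_0\ (\mathrm{mod}\ Q_0)\}$. An \emph{edge} is a triple $(r_1,r_2,r_3)\in\Omega^3$ with $r_1+r_2\equiv f(r_3)\pmod Q$. Choose $v\in\Omega$ with $p\nmid f(v)$ for all $p\in S$. Then there is an edge $(u,u,v)$, and we fix $u$ and $v$ for the rest of the paper. If $S$ is empty, then $u=v$.

\begin{lemma}\label{rigid}
Let $\chi_0,\chi_1,\dots$ be 2-colourings of $\Omega$ such that $\chi_{k+1}(x)=\chi_{k+1}(y)=\chi_k(z)$ holds for no $k$ and no edge $(x,y,z)$. Then for every $k$ we have $\chi_k(u)=\chi_k(v)$, and every $z\in\Omega$ is \emph{forced}, meaning that some edge $(x,y,z)$ has $\chi_{k+1}(x)=\chi_{k+1}(y)$.
\end{lemma}

\begin{proof}
We prove the same statement for each modulus in a chain from $Q_0$ to $Q$. Each step multiplies the modulus by a prime, and if $5\in S$, then the first step is by 5. Modulo $Q_0$ there is one class and nothing to prove.

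Suppose that $5\in S$ and consider the modulus $5Q_0$, that is, colourings of $U_5$. If a colour class of $\chi_{k+1}$ has at least three elements, then its sumset is $\Z/5\Z$, so all $z$ are forced and $\chi_k$ is constant. If this happens for infinitely many $k$, we are done. Otherwise there is a $k_0\ge1$ such that for $k\ge k_0$ the colour classes of $\chi_k$ form one of the partitions below. Under each class $X$ we list the residues missing from $X+X$.
$$\begin{array}{c|cc|cc|cc}
X&\{1,4\}&\{2,3\}&\{1,2\}&\{3,4\}&\{1,3\}&\{2,4\}\\\hline
\text{missing}&\{1,4\}&\{2,3\}&\{0,1\}&\{0,4\}&\{0,3\}&\{0,2\}
\end{array}$$
The polynomial $f$ maps each colour class of $\chi_k$ into the missing set of the same colour for $\chi_{k+1}$.

Suppose that two different partitions occur. Since $f$ takes each value at most twice, $f(U_5)$ is then $\{\pm1\}$ or $\{\pm2\}$, and $f$ is even. By the table $f(z)$ determines $\chi_k(z)$, so only the first partition occurs, a contradiction. Thus the partition is the same for all $k\ge k_0$, and (ii) implies $\chi_k=-\chi_{k+1}$.

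For the second partition this means that $f(1),f(2)\in\{0,4\}$ and $f(3),f(4)\in\{0,1\}$. As there is no fixed point, $f(2)=f(3)=0$. So $f$ is even and $f(1)=f(4)=0$, which is impossible. The third partition is excluded in the same way, starting from $f(1)=f(4)=0$. For the first partition, $f$ interchanges the two classes, so $f(z)/2$ and $z$ always lie in the same class. The edges $(f(z)/2,f(z)/2,z)$ force every $z$ and show that $\chi_k=-\chi_{k+1}$ for all $k\ge0$. This proves the statement modulo $5Q_0$.

Now consider any other step, from $Q'$ to $pQ'$. We claim that \emph{if $(\bar x,\bar y,\bar z)$ is an edge modulo $Q'$, and $\chi_{k+1}$ is red on at least half of the fibre over $\bar x$ and on at least half of the fibre over $\bar y$, then $\chi_k$ is blue on at least $(p+1)/2$ points over $\bar z$}. The same then holds with the colours interchanged.

If $p\mid Q'$, then the fibres have $p$ elements, and the sumset of the two red sets is a whole fibre, which proves the claim. Otherwise $p\ge7$ and the fibres are copies of $U_p$. Let $X,Y\subseteq U_p$ be the red sets. By the Cauchy--Davenport theorem $X+Y$ misses at most two residues, and $f(z)$ is one of these for each red $z$. So at most four $z$ are red, which is enough for $p\ge11$. For $p=7$ we are done unless exactly two residues are missed. In that case Vosper's theorem \cite[Section 5.1]{tv} shows that, after a dilation, $X=\{i,i+1,i+2\}$ and $Y=\{j,j+1,j+2\}$ with $i,j\in[4]$. Up to order and sign there are six cases. The residues missing from at least one of $X+Y$ and $(U_7\setminus X)+(U_7\setminus Y)$ are
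$$\begin{array}{c|cccccc}
(i,j)&(1,1)&(1,2)&(1,3)&(1,4)&(2,2)&(2,3)\\\hline
\text{missing}&\{6,0,1\}&\{1,2\}&\{2,3\}&\{3,4\}&\{1,2,3\}&\{3,4\}
\end{array}$$
So $f(U_7)$ lies in a three-term progression. But $f(U_7)$ either has at least four elements or is an affine image of $\{1,2,4\}$, which is not a progression. The claim follows.

Define $\bar\chi_k$ modulo $Q'$ by majority in each fibre, breaking ties arbitrarily. By the claim, the $\bar\chi_k$ satisfy the hypothesis of the lemma, so by induction every $\bar z$ is forced. By the claim again, for every $k$ and every $\bar z$, at least $(p+1)/2$ points over $\bar z$ have the colour $\bar\chi_k(\bar z)$. The sumset of two sets of this size consists of all $p$ lifts of a class modulo $Q'$. Hence every $z$ over $\bar z$ is forced and $\chi_k(z)=\bar\chi_k(\bar z)$. This completes the induction.
\end{proof}

Fix an edge $(r_1,r_2,r_3)$. Let $P_1=P_0\prod_{p\in S}p^{j_p}$, where $j_p=1$ if $p\mid f'(r_3)$ and $j_p=2$ otherwise. In the first case $p\nmid a$. Checking one prime at a time, we find that
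\begin{equation}\label{gcd}
\gcd_{T\in\Z}\big(f(r_3+P_1T)-f(r_3)\big)=Q.
\end{equation}
Let $P$ be either $P_1$ or $Q$. For a multiple $q$ of $Q$, let $V_q$ be the set of $(x,y,z)\in U_q^3$ with
$$x\equiv r_1,\ y\equiv r_2\ (\mathrm{mod}\ Q),\qquad z\equiv r_3\ (\mathrm{mod}\ P),\qquad x+y\equiv f(z)\ (\mathrm{mod}\ q),$$
and let $\fS_q=q|V_q|/\varphi(q)^3$. The \emph{range} of a variable is the part of $U_q$ in its prescribed class modulo $Q$ or $P$. We write $\bar g$ for the mean of $g$ over this range.

\begin{lemma}\label{local}
We have $\fS_q\asymp_f1$. Let $(x,y,z)$ be uniformly distributed on $V_q$. Then the density of each variable with respect to the uniform measure on its range is within $O(\eps)$ of $1$ in $L^2$. If $g,h$ take values in $[-1,1]$, then
$$\E g(x)h(z)=\bar g\bar h+O(\eps),\qquad\E g(y)h(z)=\bar g\bar h+O(\eps),$$
and if $P=P_1$, then also $|\E g(x)h(y)-\bar g\bar h|\le2^{-1/2}+O(\eps)$.
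\end{lemma}

\begin{proof}
Let $F(T)=h_2\binom T2+h_1T$ with integers $h_1,h_2$, and let $\xi$ be a rational for which $\xi h_1$ and $\xi h_2$ are not both integers. If $\xi h_2\in\Z$, then $e(\xi F(T))$ has mean 0. Otherwise the identity $F(T+d)-F(T)=F(d)+h_2dT$ gives
\begin{equation}\label{gauss}
|\E_Te(\xi F(T))|\le\den(\xi h_2)^{-1/2}.
\end{equation}

The space $V_q$ is a product over the prime powers $p^j\,\|\,q$. The maximal correlation of two variables is the norm of the conditional expectation operator on functions of mean zero. For a product it is the largest of the maximal correlations of the factors.

Let $p\mid Q$. In this factor $x,z$ are independent and uniform, and so are $y,z$. If $P=P_1$, write $x=r_1+QX$, $y=r_2+QY$ and $z=r_3+P_1T$. The congruence becomes $X+Y\equiv F(T)+\text{const}$, where $(h_1,h_2)=1$ by \eqref{gcd}. By \eqref{gauss}, the maximal correlation of $x,y$ is at most $2^{-1/2}$.

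Let $p\nmid Q$. Then $p>w$, and $f$ takes each value modulo $p$ at most twice. The pair $(x,z)$ is uniform among the pairs of units with $x\not\equiv f(z)\pmod p$. So the factor of $\fS_q$ is $1+O(p^{-2})$, each density is $1+O(1/p)$, and the maximal correlation of $x,z$, or of $y,z$, is $O(1/p)$. By \eqref{gauss}, the mean of $e(\xi f(z))$ over the units is $O(p^{-1/2})$ for nonzero $\xi\in p^{-j}\Z/\Z$. Parseval's identity then shows that the maximal correlation of $x,y$ is $O(p^{-1/2})$.

Each density on $V_q$ has mean 1 and mean square at most $\prod_{p>w}(1+O(p^{-2}))=1+O(\eps^2)$. All the statements follow.
\end{proof}

\subsection{Solutions with $x\asymp y$}
Keep $r_3$ and $P$ as above. Put $\vartheta(n)=\lambda(z)f'(z)$ if $n=f(z)$ for a large $z\equiv r_3\pmod P$, and $\vartheta(n)=0$ otherwise. Define also
\begin{align*}
\vartheta_q(n)&=\frac q{\varphi(q)}\,\#\{z\in U_q:\ z\equiv r_3\ (\mathrm{mod}\ P),\ f(z)\equiv n\ (\mathrm{mod}\ q)\},\\
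\nu(y)&=\lambda(y)\Big(1+\sum_{x,z\in J,\ x+y=f(z)}\lambda(x)\lambda(z)\Big).
\end{align*}

\begin{lemma}\label{circle}
Let $\Psi$ be smooth and compactly supported in $(0,\infty)^2$, and let $\Psi_N(x,y)=\Psi(x/N^2,y/N^2)$. Let $q=Q\cdot D!$, $|B|,|B'|\le\nu$ and $|A|\le\vartheta$. For $N$ large in terms of $q$, both
$$\sum_{x,y}\Psi_NB(x)(\lambda-\lambda_q)(y)A(x+y)\quad\text{and}\quad\sum_{x,y}\Psi_NB(x)B'(y)(\vartheta-\vartheta_q)(x+y)$$
are $O_{f,C,\Psi}(N^4D^{-1/3})$.
\end{lemma}

\begin{proof}
We may restrict $A,B,B'$ to integers $\asymp N^2$. In each of the two steps below, $\Psi_N$ is removed by Fourier inversion, which only multiplies these functions by characters.

We have $\vartheta_q(n)=\sum_{\den\xi\mid q}\kappa'(\xi)e(\xi n)$, where $\kappa'(\xi)$ does not depend on $q$. By \eqref{gauss} and the Chinese remainder theorem, $\kappa'(\xi)\ll(\den\xi)^{-1/2+o(1)}$. Let $\lambda^R$ and $\vartheta^R$ be the sums of $\kappa(\xi)e(\xi n)$ and of $\kappa'(\xi)e(\xi n)$ over $\xi\in\cF_R$. We use the standard major and minor arc estimates, that is, the Siegel--Walfisz theorem and the bounds of Vinogradov and Hua \cite[Theorem 10]{hua}. They show that, if $E$ is large, then the restrictions of $\lambda-\lambda^R$ and $\vartheta-\vartheta^R$ to an interval of integers $\asymp N^2$ have Fourier transforms of size $O(N^2L^{-100})$.

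Since $\nu\ll L^3$, we have $\|\hat B\|_2,\|\hat B'\|_2\ll NL^3$. So replacing $\vartheta$ by $\vartheta^R$ in the second sum costs $O(N^4/L)$. For $h\ne0$ the equation $f(z)-f(z')=h$ has $O(\tau(|h|))$ solutions, so $\|\hat A\|_4\ll N^{3/2}L^2$. The transform of the restriction of $\lambda-\lambda^R$ has $L^2$-norm $O(NL)$, and hence $L^4$-norm $O(N^{3/2}L^{-49})$. By H\"older's inequality, replacing $\lambda$ by $\lambda^R$ in the first sum also costs $O(N^4/L)$.

It remains to bound the frequencies with $D<\den\xi\le R$. For $n\asymp N^2$ we have $n/\varphi(n)\ll\sum_{d\mid n,\,d\le\sqrt N}1/d$. So Brun--Titchmarsh and \eqref{rho} give $\sum_{z\in J}\lambda(z)f(z)/\varphi(f(z))\ll N$. By Lemma~\ref{ls}(a),(b) and the triangle inequality in $\ell^2$,
$$\sum_{\xi\in\cF_{2D'}}|\hat B(\xi)|^2\ll N^4\log^2D'\qquad(2\le D'\le R),$$
and likewise for $B'$. For $A$, Lemma~\ref{ls}(c) gives the bound $N^4D'^{1+o(1)}$. By Cauchy--Schwarz, the frequencies with $D'<\den\xi\le2D'$ contribute $O(N^4D'^{-1/2+o(1)})$ to either sum. Now sum dyadically.
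\end{proof}

\subsection{Limit densities}
If Theorem~\ref{interval} fails, then for every $i$ there are an $n_i\ge1$ and a 2-colouring $c_i$ of the primes in $[n_i,i^7n_i^4]$ with no monochromatic solution. If Theorem~\ref{main} fails, then we have this with $n_i$ and $c_i$ independent of $i$, and $c_i$ is defined and has no monochromatic solution on all primes from $n_i$ on.

We drop the index $i$ and take all limits along a fixed nonprincipal ultrafilter. A \emph{scale} is a sequence $N=N_i\to\infty$ such that, for each fixed $C$, the interval $[N/C,CN^2]$ eventually lies in the coloured range. In the case of Theorem~\ref{main} every sequence tending to infinity is a scale.

Let $N$ be a scale and let $X$ be $N$ or $N^2$. By the prime number theorem in progressions, for $r\in U_q$ there is a measurable $\alpha^X_{q,r}:(0,\infty)\to[-1,1]$ such that
$$\lim\frac{\varphi(q)}X\sum_{x\equiv r\,(q)}c(x)\lambda(x)\psi(x/X)=\int\alpha^X_{q,r}\psi$$
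for all continuous $\psi$ with compact support. Write $\alpha_{q,r}=\alpha_{q,r}^{N^2}$ and $\gamma_{q,r}(t)=\alpha^N_{q,r}(\sqrt{t/a})$. Thus $\alpha(s)$ is the mean colour of the primes near $sN^2$, and $\gamma(t)$ is that of the primes $z$ with $f(z)$ near $tN^2$. We omit the subscript $q$ when $q=Q$.

The next proof rests on the fact that, with two colours, the number of monochromatic triples is determined by correlations of pairs (compare \cite{ccs}).

\begin{lemma}\label{force}
Let $(r_1,r_2,r_3)$ be an edge and $\sigma=\pm1$. For almost all $s,s'>0$, if $\sigma\alpha_{r_1}(s)\ge0$ and $\sigma\alpha_{r_2}(s')\ge0$, then $\sigma\gamma_{r_3}(s+s')\le-1+O(\eps)$.
\end{lemma}

\begin{proof}
Let $\Psi\ge0$ and $q$ be as in Lemma~\ref{circle}, and let $\Phi$ be a product of at most two of $c(x),c(y),c(z)$. Lemma~\ref{circle} lets us replace the weight of a variable not occurring in $\Phi$ by its $q$-periodic model. The other two variables then separate, and we get
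\begin{equation}\label{count}
\begin{split}
\lim N^{-4}&\sum_{x\equiv r_1,\,y\equiv r_2\,(Q)}\Psi_N\,\lambda(x)\lambda(y)\vartheta(x+y)\,\Phi\\
&=\fS_q\iint\Psi(s,s')\,\E_{V_q}\Phi_q\,ds\,ds'+O(D^{-1/3}).
\end{split}
\end{equation}
Here $f(z)=x+y$, and $\Phi_q$ is obtained by replacing $c(x),c(y),c(z)$ with $\alpha_{q,x}(s)$, $\alpha_{q,y}(s')$, $\gamma_{q,z}(s+s')$. As no solution is monochromatic, every solution satisfies
$$1+c(x)c(y)+\big(c(x)+c(y)\big)c(z)=0,\qquad\big(c(x)+c(y)\big)\big(c(z)+\sigma\big)\le0.$$
Apply \eqref{count} to the first relation with $P=P_1$ and to the second with $P=Q$. Use Lemma~\ref{local} and let $D\to\infty$. Since $\Psi$ is arbitrary, the numbers $\alpha=\alpha_{r_1}(s)$ and $\beta=\alpha_{r_2}(s')$ satisfy, almost everywhere,
$$1+\alpha\beta-2^{-1/2}-|\alpha+\beta|\le O(\eps),\qquad(\alpha+\beta)\big(\gamma_{r_3}(s+s')+\sigma\big)\le O(\eps).$$
If $\sigma\alpha,\sigma\beta\ge0$, the first inequality gives $\sigma(\alpha+\beta)\ge1/4$, and the second then gives the result.
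\end{proof}

We next show that at every scale
\begin{equation}\label{uv}
\gamma_u(t)=\gamma_v(t)+O(\eps)\quad\text{for almost all }t.
\end{equation}
In the case of Theorem~\ref{interval} this is trivial, as $u=v$. In the case of Theorem~\ref{main} every $N^{2^k}$ is a scale. By the Lebesgue density theorem, Lemma~\ref{force} also holds with $s'=s$ for almost all $s$. Given $s_0$, put $s_{k+1}=as_k^2/2$, and let $\chi_k(r)$ be the sign of $\alpha_r^{N^{2^k}}(s_k)$, with the sign of $0$ taken as $1$. For almost all $s_0$ these colourings satisfy the hypothesis of Lemma~\ref{rigid}. So $\alpha^N_u(s_0)$ and $\alpha^N_v(s_0)$ have the same sign. Since $u$ and $v$ are forced, both have modulus $1-O(\eps)$ by Lemma~\ref{force}. This proves \eqref{uv}.

\begin{lemma}\label{step}
Up to a null set, $X=\{s>0:\alpha_u(s)\ge0\}$ is empty, or $(0,\infty)$, or of the form $(0,s_0)$ or $(s_0,\infty)$.
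\end{lemma}

\begin{proof}
Let $X'=(0,\infty)\setminus X$. The functions $g=1_X*1_X$ and $g'=1_{X'}*1_{X'}$ are continuous. By Lemma~\ref{force} for the edge $(u,u,v)$, the function $\gamma_v$ is negative almost everywhere on $\{g>0\}$ and positive almost everywhere on $\{g'>0\}$. So these open sets are disjoint.

Let $Z=\{s>0:g(2s)=g'(2s)=0\}$. If $s$ is a density point of $X$, then $g(2s)>0$, and similarly for $X'$. Hence $Z$ is a closed null set, and each component of its complement lies, up to a null set, in $X$ or in $X'$. If $s\in Z$, then reflection in $s$ interchanges $X$ and $X'$ almost everywhere on $(0,2s)$.

If $Z$ had two points, some component $(s_1,s_2)$ would have both ends in $Z$. Say it lies in $X$. Then $X'$ contains almost all points just to the left of $s_1$ and just to the right of $s_2$. So both $g$ and $g'$ are positive at $s_1+s_2$, a contradiction. Thus $|Z|\le1$, and the lemma follows.
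\end{proof}

\subsection{The colour cannot change}
We now use Theorem~\ref{small} to exclude the last two cases of Lemma~\ref{step}. Interchanging the colours if necessary, suppose that $\alpha_u\ge0$ on $(0,s_0)$ and $\alpha_u\le0$ on $(s_0,\infty)$. By Lemma~\ref{force} and \eqref{uv}, almost everywhere
\begin{equation}\label{pure}
\gamma_u,\gamma_v\le-1+O(\eps)\ \text{ on }(0,2s_0),\qquad\gamma_v\ge1-O(\eps)\ \text{ on }(2s_0,\infty).
\end{equation}

We work with the edge $(u,u,v)$ and $P=Q$. Let $I=(1.5s_0,1.6s_0)$ and $J_0=\{z>0:az^2/N^2\in I\}$, and define
$$Y(y)=\frac{\lambda(y)}{|J_0|}\sum\lambda(x)\lambda(z)f'(z),$$
where the sum is over the blue primes $x,z\in J_0$ with $x\equiv u$, $z\equiv v\pmod Q$ and $x+y=f(z)$. Then $Y\ll\nu$ for a suitable $C$, and \emph{every prime in the support of $Y$ is red}. This support has density zero among the primes, so it is invisible to $\alpha$.

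Let $q=Q\cdot D!$ and $q'=q\cdot D'!$, and let $r$ be in the range of $y$ modulo $q$. Apply Theorem~\ref{small} with modulus $q'$ to each pair of classes of $x,z$ modulo $q$. As $y/N^2=f(z)/N^2+o(1)$, we get
\begin{align*}
\lim N^{-2}&\sum_{y\equiv r\,(q)}Y(y)\psi(y/N^2)\\
&=\fS_{q'}\int_I\psi(t)\,\E_{V_{q'}}\big[\beta(x)\beta_t(z)1_{y\equiv r\,(q)}\big]dt+O_{q,\psi}(D'^{-1/3}).
\end{align*}
Here $\beta_t(z)=(1-\gamma_{q',z}(t))/2$, and $\beta(x)$ is the limiting proportion of blue among the primes of $J_0$ in the class $x$ modulo $q'$. By \eqref{pure}, both have mean $1-O(\eps)$.

For fixed $t$, let $\zeta(r)$ be $\varphi(q)/\varphi(Q)$ times the last expectation. It lies between $0$ and the density of $y$ modulo $q$, and its mean is $1-O(\eps)$ by Lemma~\ref{local}. The same lemma gives $\E_r(\zeta-1)_+^2=O(\eps^2)$, and then $\E_r(1-\zeta)_+^2\le\E_r(1-\zeta)_+=O(\eps)$. Let $D'\to\infty$ and pass to a weak limit. We obtain a number $\fS\asymp_f1$ and functions $\zeta_r$ such that
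$$\lim\frac{\varphi(q)}{N^2}\sum_{y\equiv r\,(q)}Y(y)\psi(y/N^2)=\fS\int_I\zeta_r\psi,$$
where $\E_r|\zeta_r(t)-1|^2=O(\eps)$ for almost all $t\in I$.

Fix a nonzero smooth $\Psi\ge0$ supported in $I\times(0.6s_0,0.9s_0)$, and consider
$$\Sigma=\lim N^{-4}\sum_{y,y'}\Psi_N(y,y')\,Y(y)\lambda(y')\vartheta(y+y')\big(c(y')+c(z')\big),$$
where $f(z')=y+y'$. Since $y$ is red, $y'$ and $z'$ are never both red. So $\Sigma\le0$.

On the other hand, Lemma~\ref{circle} applies with $B$ a constant multiple of $Y$. As in \eqref{count}, we get
$$\Sigma=\fS\fS_q\iint\Psi\,\E_{V_q}\big[\zeta_x(s)\big(\alpha_{q,y}(s')+\gamma_{q,z}(s+s')\big)\big]ds\,ds'+O(D^{-1/3}).$$
By Lemma~\ref{local} and Cauchy--Schwarz, the expectation is $\alpha_u(s')+\gamma_v(s+s')+O(\sqrt\eps)$. On the support of $\Psi$ we have $s'<s_0$ and $s+s'>2s_0$, so by \eqref{pure} this is at least $1/2$. Taking $D$ large gives $\Sigma>0$, a contradiction.

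Hence at every scale $N$ there is a $\sigma=\pm1$ with $\sigma\alpha_u\ge0$ almost everywhere. Lemma~\ref{force} and \eqref{uv} then give $\sigma\gamma_u\le-1+O(\eps)$ almost everywhere. In terms of
$$d(X)=\frac{\varphi(Q)}X\sum_{X<x\le2X,\ x\equiv u\,(Q)}c(x)\lambda(x),$$
this implies that
\begin{equation}\label{last}
\lim\sigma d(N)<-1/2\qquad\text{and}\qquad\lim\sigma d(N^2)\ge0.
\end{equation}

Every sequence with $N_i\in[in_i,i^3n_i^2]$ is a scale. Choose $N_i$ to minimise $|d|$ on this interval. Then \eqref{last} shows that $|d|\ge1/2$ on the whole interval, for all $i$ in a set belonging to the ultrafilter. The jumps of $d$ are $o(1)$, so for large such $i$ the function $d$ has constant sign there. But for $N=in_i$ both $N$ and $N^2$ lie in the interval, which contradicts \eqref{last}. This proves Theorems~\ref{main} and \ref{interval}. \qed

\end{document}
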